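\documentclass[conference,letterpaper,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\markov}{\leftrightarrow}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{The Rate-Distortion-Perception Tradeoff:\\
Common Randomness and Imperfect Realism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tradeoff among rate, common randomness, and distortion is known when the
reconstruction of a memoryless source must have the same law as the source.
When the two laws may differ, it has been characterized only for squared error
paired with the squared Wasserstein-2 distance. We determine it, for general
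alphabets and distortion measures, for every perception measure that obeys the
data processing inequality and for every additive transport cost. For perfect
realism, we weaken Wagner's uniform integrability hypothesis to finiteness of
the zero-rate distortion, prove a strong converse, and find its exact exponent.
The quadratic Gaussian case is evaluated.
\end{abstract}

\section{Introduction}

A compressor that minimizes distortion alone produces outputs that are usually
easy to tell from real data. Rate-distortion-perception theory
\cite{BM,Matsumoto} therefore adds a second constraint. For an i.i.d.\ source
with law $P^n$ and a reconstruction $Y^n$, it reads
\begin{equation}\label{eq:perc}
 \phi(P_{Y^n}\|P^n)\le\Pi,
\end{equation}
where $\phi$ measures the discrepancy between two laws. Under such a
constraint, the least distortion at rate $R$ also depends on the rate $R_c$ of
the randomness shared by the encoder and the decoder.

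This dependence is understood for \emph{perfect realism}, meaning
$P_{Y^n}=P^n$. Wagner \cite[Thm.~2]{Wagner} showed under a uniform
integrability hypothesis that the least distortion is the value at $s=0$ of
\begin{equation}\label{eq:Delta}
\begin{aligned}
 \Delta(s)=\inf\ &E[D(X,Y)]\\
 \text{s.t. }&X\sim P,\quad X\markov U\markov Y,\quad I(X;U)\le R,\\
 &\KL(P_Y\|P)+\big[I(Y;U)-R-R_c\big]^+\le s,
\end{aligned}
\end{equation}
where $\KL$ denotes relative entropy. Saldi \emph{et al.}~\cite{Saldi} had
obtained the same region under other regularity conditions, and Hamdi
\emph{et al.}\ have since added limits on private randomness and side
information \cite{HWG1,HWG2}.

Much less is known for $\Pi>0$. Coding theorems with unlimited common
randomness are given in \cite{TW,ChenYu}, and Matsumoto \cite{Matsumoto} studies
total variation in a model with none. Xie \emph{et al.}~\cite{Xie1,Xie2} allow
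any $R_c$ but require $Y^n$ to be i.i.d. Qu \emph{et al.}~\cite{Qu} solve the
problem for squared error and the squared Wasserstein-2 distance, using the
geometry of that pair, and ask about other pairs. The recent survey
\cite{Survey} reports that this is still the only case with a complete
solution. Both \cite{Qu} and \cite{Survey} regard a generic $\phi$ as out of
reach.

We solve the problem for the two standard families of perception measures. Our
main result, Theorem~\ref{thm:main}, covers every $\phi$ that obeys the data
processing inequality, with any dependence of $\Pi$ on $n$. One function,
(\ref{eq:Delta}), governs all of them: an output whose likelihood ratio against
the source is $2^{ns}$ costs distortion $\Delta(s)$, and every distribution of
$s$ can be realized at that cost. For example, a relative entropy budget of
$n\Pi$ yields $\Delta(\Pi)$, and a total variation budget of $\lambda$ yields
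$(1-\lambda)\Delta(0)+\lambda\Delta(\infty)$, where $\Delta(\infty)$ is
Shannon's distortion-rate function. Theorem~\ref{thm:ot} covers every additive
transport cost, with a general distortion measure. The perfect realism theorem
is itself sharpened in two ways. Uniform integrability is replaced by a
strictly weaker condition, which cannot be omitted, and the converse is made
strong, with an exact exponent (Theorem~\ref{thm:exp}). Perception measures
outside the two families, such as kernel distances, are not treated.

Several of our tools are borrowed. The codes start from the channel synthesis
scheme of Cuff \cite{Cuff}, as in \cite{Saldi,Wagner}, with soft covering
replaced by the $E_\gamma$-resolvability of Liu \emph{et al.}~\cite{LCV}.
Completing a dominated measure to an exact one is an idea from exact common
information \cite{KLE,YuTan}; see also \cite[Thm.~1]{Wagner}. The converse uses
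the change of measure of \cite{GuEffros,TyagiWatanabe} and Oohama's soft Markov
constraint \cite{Oohama}, which Watanabe \cite{Watanabe} combined to find the
strong converse exponent of the Wyner--Ziv problem.

\section{Results for General Sources}

Let $P$ be a law on a standard Borel space $\cX$, and let
$D:\cX\times\cX\to[0,\infty)$ be measurable and extended to strings by
averaging. Our only assumption on this pair is that an independent sample from
the source has finite distortion:
\begin{equation}\label{eq:hyp}
 \bar D:=\int D\,d(P\otimes P)<\infty.
\end{equation}
Finite rates $R>0$ and $R_c\ge0$ are fixed throughout. Auxiliary variables take
values in standard Borel spaces, logarithms are binary, and
$[a]=\{1,\ldots,\lfloor a\rfloor\}$. For measures, $\|\mu\|$ is the total mass
and $\mu\wedge\nu$ is the minimum. A condition $\nu\le\gamma P^n$ is vacuous
when $\gamma=\infty$. By (\ref{eq:hyp}),
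\[
 \omega(\tau):=2\sup\Big\{\int D\,d\pi:\ 0\le\pi\le P\otimes P,\
 \|\pi\|\le\tau\Big\}\to0\quad\text{as }\tau\to0.
\]

\begin{definition}
In an $(n,M,N)$ \emph{code}, $X^n\sim P^n$, and $J$ is uniform on $[N]$ and
independent of $X^n$. A privately randomized encoder maps $(X^n,J)$ to
$I\in[M]$, and a privately randomized decoder maps $(I,J)$ to $Y^n\in\cX^n$.
When the sizes are not given, they are $(n,2^{nR},2^{nR_c})$. The
\emph{detectability} of the output is the random variable
\[
 S=\frac1n\Big[\log\frac{dP_{Y^n}}{dP^n}(Y^n)\Big]^+\in[0,\infty],
\]
where the derivative is $\infty$ on a $P^n$-null set that carries the singular
part of $P_{Y^n}$.
\end{definition}

For $V$ with values in $\cX$, write $K(V)=\KL(P_V\|P)$ and
$K(V|U)=\KL(P_{VU}\|P\otimes P_U)=K(V)+I(V;U)$. For strings, the reference law
is $P^n$.

\begin{definition}
For any triple $(X,U,Y)$ and $s\in[0,\infty]$, let
\begin{equation}\label{eq:defect}
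 e_s=I(X;Y|U)+\max\big\{K(X),\ K(X|U)-R,\ K(Y)-s,\ K(Y|U)-R-R_c-s\big\},
\end{equation}
with the last two entries omitted if $s=\infty$. Let
$\cE(s,d)=\inf\{e_s:E[D(X,Y)]\le d\}$.
\end{definition}

The constraints in (\ref{eq:Delta}) say precisely that $e_s=0$. We call
$K(X|U)$, $K(Y|U)$, and $K(Y)$ the \emph{information terms} of a triple. If
triples are mixed and the mixing label is appended to $U$, then the distortion,
$I(X;Y|U)$, $K(X|U)$, and $K(Y|U)$ are affine in the weights, while $K(X)$ and
$K(Y)$ are convex. Hence $\cE(s,\cdot)$ is convex, and $\Delta$ is convex on
$[0,\infty)$. Clearly $\Delta$ is nonincreasing.

The triple with $(X,Y)\sim P\otimes P$ and constant $U$ shows that
$\Delta\le\bar D$. To \emph{dilute} a triple by $\theta$ is to mix it with this
one, which receives weight $\theta$. Dilution multiplies each information term
by at most $1-\theta$ and adds at most $\theta\bar D$ to the distortion. It
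preserves the Markov chain and any marginal that equals $P$.

Our first result turns a partial code into a full one. The unserved part of the
source is not matched with the missing part of the output, since (\ref{eq:hyp})
does not control the cost of doing so. Instead, each is matched with a fresh
sample.

\begin{lemma}\label{lem:complete}
For $i\in[M]$ and $j\in[N]$, with $M,N$ integers, let $a_{ij}$ be a finite
measure and $b_{ij}$ a probability measure on $\cX^n$. Let
$\pi=\frac1N\sum_{i,j}a_{ij}\otimes b_{ij}$ have marginals $\mu,\nu$ and mass
$1-\tau$. Suppose that $\sum_ia_{ij}\le P^n$ for each $j$ and that
$\nu\le\gamma P^n$, where $\gamma\in[1,\infty]$. Then there are a measure
$\chi\le P^n$ of mass $\tau$ and an $(n,M+2,N)$ code with
$P_{Y^n}\le\gamma P^n$ and
\begin{equation}\label{eq:complete}
 P_{X^nY^n}=\frac{\pi+(P^n-\mu)\otimes P^n+P^n\otimes\chi}{1+\tau}.
\end{equation}
The last two terms arise from the last two messages, and together they
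contribute at most $\omega(\tau)$ to the distortion.
\end{lemma}

\begin{IEEEproof}
Take $\chi=\tau P^n$ if $\gamma=\infty$ or $\tau=0$. Otherwise take
\[
 \chi=\frac{\tau}{\gamma-1+\tau}(\gamma P^n-\nu).
\]
Then $\|\chi\|=\tau$ and $\nu+\chi\le\gamma P^n$. Also $\chi\le P^n$, because
$\tau\gamma\le\gamma-1+\tau$.

Given $(x^n,j)$, the encoder sends $i\in[M]$ with probability
$(1+\tau)^{-1}\frac{da_{ij}}{dP^n}(x^n)$, sends $M+2$ with probability
$\tau/(1+\tau)$, and otherwise sends $M+1$. The decoder samples from $b_{ij}$
on message $i\le M$, from $P^n$ on message $M+1$, and from $\chi/\tau$ on
message $M+2$. This gives (\ref{eq:complete}), and
$P_{Y^n}=(\nu+\tau P^n+\chi)/(1+\tau)\le\gamma P^n$. Under each of the last two
terms, the marginal of every pair $(X_t,Y_t)$ is at most $P\otimes P$ and has
mass at most $\tau$. This gives the final claim.
\end{IEEEproof}

The next lemma is the achievability half of $E_\gamma$-resolvability
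\cite{LCV}, and for $t=0$ it is the soft covering lemma. We include a proof
that is valid for general alphabets.

\begin{lemma}\label{lem:cover}
Let $r,t\in[0,\infty)$. Suppose that $K(V|U)<r+t$, and that $K(V)<t$ or
$K(V)=0$. Draw $U^n(1),\ldots,U^n(L)$ independently from $P_U^n$, where
$\frac1n\log L\to r$, and put $\nu=\frac1L\sum_lP^n_{V|U}(\cdot|U^n(l))$. Then
$E\|(\nu-2^{nt}P^n)^+\|\to0$.
\end{lemma}

\begin{IEEEproof}
Let $\gamma=2^{nt}$ and $K(V|U)<k<r+t$. Let $f(u^n,\cdot)$ and $\bar f$ be the
densities of $P^n_{V|U}(\cdot|u^n)$ and $P_V^n$ with respect to $P^n$, and put
$g=f\,1\{f\le2^{nk},\ \bar f\le\gamma\}$. By the law of large numbers,
replacing $f$ with $g$ removes a vanishing expected mass from $\nu$. For each
$v^n$, the average $A=\frac1L\sum_lg(U^n(l),v^n)$ has mean $\bar g\le\gamma$
and variance at most $2^{nk}\bar g/L$. For any $\xi>0$,
\[
 (A-\gamma)^+\le\xi A+\big(A-(1+\xi)\gamma\big)^+
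 \le\xi A+\frac{(A-\bar g)^2}{4\xi\gamma}.
\]
Since $\int\bar g\,dP^n\le1$, we get
$E\int(A-\gamma)^+dP^n\le\xi+2^{nk}/(4\xi\gamma L)$. Let $n\to\infty$ and then
$\xi\to0$.
\end{IEEEproof}

We will use the following construction three times. Suppose that
Lemma~\ref{lem:cover} applies to $(X,U)$ with parameters $(R,t)$. Suppose also
that it applies to $(Y,U)$ with parameters $(R+R_c,t')$, or that $t'=\infty$.
Let $M=\lfloor2^{nR}/n\rfloor-2$ and $N=\lfloor2^{nR_c}\rfloor$. Draw codewords
$U^n(i,j)$, $i\in[M]$, $j\in[N]$, independently from $P_U^n$, and set
\[
 p_{ij}=P^n_{X|U}(\cdot|U^n(i,j)),\quad q_{ij}=P^n_{Y|U}(\cdot|U^n(i,j)),\quad
 p_j=\frac1M\sum_ip_{ij},\quad q=\frac1{MN}\sum_{i,j}q_{ij}.
\]
Define $\alpha_j,\beta:\cX^n\to[0,1]$ by $\alpha_jp_j=p_j\wedge2^{nt}P^n$ and
$\beta q=q\wedge2^{nt'}P^n$, with $\beta=1$ if $t'=\infty$. Put
\begin{equation}\label{eq:pi}
 \pi=\frac1{MN}\sum_{i,j}(\alpha_jp_{ij})\otimes(\beta q_{ij}),\qquad
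 \delta_n=\frac1N\sum_j\int(1-\alpha_j)\,dp_j+\int(1-\beta)\,dq.
\end{equation}
Then $\|\pi\|\ge1-\delta_n$, and $E[\delta_n]\to0$ by Lemma~\ref{lem:cover}.
The measure $\pi$ has the form in Lemma~\ref{lem:complete}, with
$a_{ij}=\|\beta q_{ij}\|\alpha_jp_{ij}/M$ and $b_{ij}$ proportional to
$\beta q_{ij}$ (arbitrary if this vanishes). Moreover,
$\sum_ia_{ij}\le2^{nt}P^n$, and the second marginal of $\pi$ is at most
$2^{nt'}P^n$.

\begin{proposition}\label{prop:ach}
Let $s\in[0,\infty]$ and $\epsilon>0$. For all large $n$ there is an
$(n,2^{nR}/n,2^{nR_c})$ code with $P_{Y^n}\le2^{ns}P^n$ and
$E[D(X^n,Y^n)]\le\Delta(s)+\epsilon$. For $s=0$ it has perfect realism.
\end{proposition}

\begin{IEEEproof}
Choose a triple with $e_s=0$ and distortion less than $\Delta(s)+\epsilon$. A
slight dilution keeps these properties and makes the construction applicable
with $t=0$ and $t'=s$. We have
\[
 \int D\,d\pi\le\frac1{MN}\sum_{i,j}\int D\,d(p_{ij}\otimes q_{ij}).
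\]
By the Markov chain, the right side is an average of $nMN$ independent copies
of $E[D(X,Y)|U]$. We may thus fix codebooks along which it tends to
$E[D(X,Y)]$ and $\delta_n\to0$. Now apply Lemma~\ref{lem:complete} with
$\gamma=2^{ns}$.
\end{IEEEproof}

The converse rests on a bound that holds at every blocklength. Under perfect
realism $S=0$, and the bound is then exponentially tight.

\begin{theorem}\label{thm:exp}
For every $n$, every code, every $s\in[0,\infty]$, and every real $d$,
\begin{equation}\label{eq:oneshot}
 \Pr\big(S\le s,\ D(X^n,Y^n)\le d\big)\le2^{-n\cE(s,d)}.
\end{equation}
If $d$ exceeds the essential infimum $d_0$ of $D$ under $P\otimes P$, then the
supremum of $\Pr(D(X^n,Y^n)\le d)$ over codes with perfect realism is
$2^{-n\cE(0,d)+o(n)}$.
\end{theorem}

\begin{IEEEproof}
Let $W=(I,J)$ and let $Q$ be the law of $(W,X^n,Y^n)$. Suppose the event in
(\ref{eq:oneshot}) has probability $p>0$, and let $\tilde Q$ be $Q$ conditioned
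on it. The quantities $I$ and $K$ below are computed under $\tilde Q$. Put
$C=I(X^n;Y^n|W)$ and $\ell=\log(1/p)-C$. We have
$\KL(\tilde Q\|Q)=\log(1/p)$, and $X^n\markov W\markov Y^n$ under $Q$. The chain
rule therefore shows that $C$ is finite and
\[
 \KL(\tilde Q_{WX^n}\|Q_{WX^n})\le\ell,\qquad
 \KL(\tilde Q_{WY^n}\|Q_{WY^n})\le\ell.
\]
Let $\upsilon$ be the uniform law on $[2^{nR}]\times[2^{nR_c}]$. Then
$Q_{X^n}=P^n$ and $Q_{WX^n}\le2^{nR}\upsilon\otimes P^n$. On the set
$\{S\le s\}$, which carries $\tilde Q$, we have $Q_{Y^n}\le2^{ns}P^n$ and
$Q_{WY^n}\le2^{n(R+R_c+s)}\upsilon\otimes P^n$. Consequently
\begin{equation}\label{eq:four}
\begin{aligned}
 K(X^n)&\le\ell, & K(X^n|W)&\le\ell+nR,\\
 K(Y^n)&\le\ell+ns,\quad & K(Y^n|W)&\le\ell+n(R+R_c+s).
\end{aligned}
\end{equation}
Let $U_t=(W,X^{t-1},Y^{t-1})$. Expanding the increments of $I(X^t;Y^t|W)$ by
the chain rule gives $C=C_0+C_1+C_2$, where
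\[
 C_0=\sum_tI(X_t;Y_t|U_t),\quad C_1=\sum_tI(X_t;Y^{t-1}|W,X^{t-1}),\quad
 C_2=\sum_tI(Y_t;X^{t-1}|W,Y^{t-1}).
\]
Take $T$ uniform on $[n]$ and independent of the rest, and let
$(X,U,Y)=(X_T,(T,U_T),Y_T)$. Then $E[D(X,Y)]\le d$, $nI(X;Y|U)=C_0$, and
\begin{align*}
 nK(X)&\le K(X^n), & nK(X|U)&=K(X^n|W)+C_1,\\
 nK(Y)&\le K(Y^n), & nK(Y|U)&=K(Y^n|W)+C_2.
\end{align*}
With (\ref{eq:four}), this yields $ne_s\le\ell+C=\log(1/p)$, which proves
(\ref{eq:oneshot}).

For tightness, note that $\cE(0,d)$ is finite for $d>d_0$, as one sees by
conditioning $P\otimes P$ on $\{D\le d\}$ and taking $U$ constant. Being convex,
$\cE(0,\cdot)$ is continuous there. Given $\epsilon>0$, we can thus choose a
triple with $E[D(X,Y)]<d$ and $e_0<\cE(0,d)+\epsilon$. Put $\iota=I(X;Y|U)$ and
run the construction with $t=t'=e_0-\iota+\epsilon$. Lemma~\ref{lem:complete}
applies to $2^{-nt}\pi$ with $\gamma=1$. It gives a code with perfect realism
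and
\[
 \Pr(D(X^n,Y^n)\le d)\ge\tfrac12\,2^{-nt}\,\pi(D\le d).
\]
Let $w_{ij}=P^n_{XY|U}(\cdot|U^n(i,j))$, whose marginals are $p_{ij}$ and
$q_{ij}$. Let $G_{ij}$ be the set on which $D\le d$ and
$dw_{ij}/d(p_{ij}\otimes q_{ij})\le2^{n(\iota+\epsilon)}$. Then
\[
 2^{n(\iota+\epsilon)}\pi(D\le d)
 \ge\frac1{MN}\sum_{i,j}\int_{G_{ij}}\alpha_j(x^n)\beta(y^n)\,dw_{ij}
 \ge\frac1{MN}\sum_{i,j}w_{ij}(G_{ij})-\delta_n.
\]
The expectation of the right side tends to $1$ by the law of large numbers. For
large $n$, some codebook therefore gives
$\Pr(D(X^n,Y^n)\le d)\ge\frac14\,2^{-n(\cE(0,d)+3\epsilon)}$.
\end{IEEEproof}

To use (\ref{eq:oneshot}), we must show that $\cE(s,d)>0$ for $d<\Delta(s)$.
Since $D$ need not be bounded or continuous, we do this by repairing nearly
feasible triples explicitly. Write $\Delta(\infty-)=\inf_{s<\infty}\Delta(s)$.
This can exceed $\Delta(\infty)$, for instance when the best reproduction
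letters lie outside the support of $P$.

\begin{lemma}\label{lem:stable}
Consider a sequence of triples $(X,U,Y)$.
\begin{enumerate}
\item[(a)] If $e_s\to0$ for a fixed $s\in[0,\infty]$, then
$\liminf E[D(X,Y)]\ge\Delta(s)$.
\item[(b)] If $e_\infty\to0$ and each triple has $K(Y)<\infty$, then
$\liminf E[D(X,Y)]\ge\Delta(\infty-)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
\emph{Step 1: repairing the marginals.} Let $X\markov U\markov Y$, and let
$B\in\{0,1\}$ satisfy $\Pr(B=1|X,U,Y)=\alpha(X,U)\beta(Y)$. The Markov chain
still holds given $B=1$. Let $\pi=\Pr((X,Y)\in\cdot\,,B=1)$ have marginals
$\mu,\nu$ and mass $1-\tau$, and suppose $\mu\le P$. Put $\chi=P-\nu$ if
$\nu\le P$, and $\chi=\tau P$ otherwise. Let $(X',Y')$ have the law
(\ref{eq:complete}) with $n=1$. Let $U'$ equal $U$ on the first term and take
two new values on the other two terms. Then $X'\markov U'\markov Y'$ and
$X'\sim P$, and also $Y'\sim P$ if $\nu\le P$. Furthermore,
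\[
 E[D(X',Y')]\le\int D\,d\pi+\omega(\tau).
\]
Each information term grows by at most $2H_b(\tau)$, where $H_b$ is the binary
entropy. Indeed, the first term of (\ref{eq:complete}) contributes to
$K(X'|U')$ at most
\[
 (1-\tau)K(X|U,B=1)\le K(X|U,B)\le K(X|U)+H_b(\tau).
\]
The second has weight at most $\tau$ and conditional density at most $1/\tau$,
so it contributes at most $\tau\log(1/\tau)\le H_b(\tau)$. The third contributes
nothing. The same argument, with the last two terms exchanged, bounds
$K(Y'|U')$ and, by convexity, $K(Y')$.

\emph{Step 2: repairing the Markov chain.} Suppose that $e_\infty\to0$ and
$K(Y)$ is bounded, and let $\epsilon>0$. We claim that every sufficiently late
triple can be replaced by a Markov triple with $X'\sim P$ whose distortion and
information terms are larger by at most $\epsilon$. If $K(Y)\to0$, we can also
have $Y'\sim P$.

First pass to the law $P_UP_{X|U}P_{Y|U}$. This leaves the information terms
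unchanged, and by Pinsker's inequality it moves the joint law by $\zeta\to0$ in
total variation. Fix $L>1$. Define $\alpha_0$ by $\alpha_0P_X=P_X\wedge P$, and
apply Step 1 with
\[
 \alpha(x,u)=\alpha_0(x)\,1\Big\{\frac{dP_{X|U=u}}{dP}(x)\le L\Big\},\qquad
 \beta P_Y=P_Y\wedge LP.
\]
If $K(Y)\to0$, use $\beta P_Y=P_Y\wedge P$ instead. Pinsker's inequality and
the general bound $Q(dQ/dQ'>L)\le(\KL(Q\|Q')+1)/\log L$ give
$\limsup\tau=O(1/\log L)$. Also
$\pi\le LP\otimes\beta P_Y\le L^2\,P\otimes P$. Splitting $D$ at a level $z>0$,
we obtain
\[
 \int D\,d\pi\le E[D(X,Y)]+z\zeta+L^2\int(D-z)^+\,d(P\otimes P),
\]
where the expectation refers to the original triple. The claim follows by
choosing $L$ large, then $z$ large using (\ref{eq:hyp}), and then a late triple.

If $e_s\to0$ with $s<\infty$, the repaired triples eventually violate the bounds
on the information terms by at most $2\epsilon$, and they have $K(Y')=0$ when
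$s=0$. Dilution by $2\epsilon/\min\{R,s\}$, or by $2\epsilon/R$ when $s=0$,
makes $e_s=0$. Letting $\epsilon\to0$ proves (a) for finite $s$.

\emph{Step 3: the remaining cases.} Suppose only that $e_\infty\to0$. The
triple $(X,Y,Y)$ is Markov, and
\[
 K(X|Y)\le K(X|U,Y)=K(X|U)+I(X;Y|U)\le R+e_\infty.
\]
Apply Step 1 to it with $\alpha=\alpha_0$ and $\beta=1$, so that $\tau\to0$, and
then dilute by a vanishing amount. The resulting pairs have $X'\sim P$,
$I(X';Y')\le R$, and $E[D(X',Y')]\le E[D(X,Y)]+o(1)$. This proves (a) for
$s=\infty$.

In case (b), each of these pairs also has $K(Y')<\infty$. Fix one. Mutual
information is the supremum of its values over finite quantizations
\cite{Gray}, so there are finite-valued functions $V_l$ of $Y'$ with
$I(X';Y'|V_l)=I(X';Y')-I(X';V_l)\to0$. Step 2 applies to the sequence
$(X',V_l,Y')$, and $K(Y'|V_l)=K(Y')+H(V_l)$ is finite. Repair and dilution by
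$\epsilon/R$ therefore give a triple with $e_s=0$ for some finite $s$. Letting
$\epsilon\to0$ shows that $E[D(X',Y')]\ge\Delta(\infty-)$, which proves (b).
\end{IEEEproof}

Thus $\cE(0,d)$ is positive for $d<\Delta(0)$, and Theorem~\ref{thm:exp} is a
strong converse for perfect realism. Lemma~\ref{lem:stable}(a) also shows that
$\Delta$ is continuous at $0$, because $e_s=0$ implies $e_0\le s$. By convexity,
$\Delta$ is continuous on all of $[0,\infty)$.

We now come to the main result.

\begin{definition}
A \emph{divergence} assigns a value $\phi(Q\|Q')\in[0,\infty]$ to each pair of
laws on a common standard Borel space, in such a way that $\phi(Q\|Q)=0$ and
$\phi(Q\Lambda\|Q'\Lambda)\le\phi(Q\|Q')$ for every Markov kernel $\Lambda$. Let
$\Delta_n(\phi,\Pi)$ be the infimum of $E[D(X^n,Y^n)]$ over codes that satisfy
(\ref{eq:perc}).
\end{definition}

Given a law $\sigma$ on $[0,\infty]$, let $\sigma^{(n)}$ be the law that equals
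$2^{-ns}\sigma(ds)$ on $(0,\infty]$ and has its remaining mass at $0$.

\begin{theorem}\label{thm:main}
There is a sequence $\epsilon_n\to0$, depending only on $(P,D,R,R_c)$, such that
for every divergence $\phi$ and every $\Pi\ge0$,
\begin{equation}\label{eq:main}
 \Big|\Delta_n(\phi,\Pi)-\inf_{\sigma:\ \phi(\sigma\|\sigma^{(n)})\le\Pi}
 \int\Delta(s)\,\sigma(ds)\Big|\le\epsilon_n.
\end{equation}
\end{theorem}

The source and the rates enter the formula only through the single-letter
function $\Delta$, and the divergence enters only through a constraint on the
law of one scalar. Since $\epsilon_n$ is uniform, $\phi$ and $\Pi$ may vary
with $n$. Simultaneous constraints $\phi_k\le\Pi_k$ are included, by taking
$\phi=\sup_k(\phi_k-\Pi_k)^+$ and $\Pi=0$.

\begin{IEEEproof}
Both quantities in (\ref{eq:main}) lie in $[0,\bar D]$. Fix $\epsilon>0$. Choose
$0=s_0<s_1<\cdots<s_m<\infty$ so that $\Delta$ varies by at most $\epsilon$ on
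each $[s_{k-1},s_k]$ and on $[s_m,\infty)$. Put $s_{m+1}=\infty$.

For the converse, take any code and abbreviate $D(X^n,Y^n)$ to $D$. The event
$\{D<\Delta(S)-2\epsilon\}$ is contained in the union of the events
\[
 \{S\le s_k,\ D\le\Delta(s_k)-\epsilon\},\quad 1\le k\le m+1,
 \qquad\text{and}\qquad\{S<\infty,\ D\le\Delta(\infty-)-\epsilon\}.
\]
Each $\cE(s_k,\Delta(s_k)-\epsilon)$ is positive by Lemma~\ref{lem:stable}(a).
So is $\inf_{s<\infty}\cE(s,\Delta(\infty-)-\epsilon)$, by
Lemma~\ref{lem:stable}(b), because $e_\infty\le e_s$ and a finite $e_s$ forces a
finite $K(Y)$ when $s<\infty$. Apply (\ref{eq:oneshot}), writing the last event
as an increasing union over finite $s$. We find $\eta>0$, independent of $n$ and
of the code, such that
\begin{equation}\label{eq:pointwise}
 \Pr\big(D<\Delta(S)-2\epsilon\big)\le(m+2)2^{-n\eta}.
\end{equation}
If $\sigma$ is the law of $S$, it follows that
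$E[D]\ge\int\Delta\,d\sigma-2\epsilon-(m+2)2^{-n\eta}\bar D$. The map from $y^n$
to $S$ carries $P_{Y^n}$ to $\sigma$ and $P^n$ to $\sigma^{(n)}$. Hence
$\phi(\sigma\|\sigma^{(n)})\le\phi(P_{Y^n}\|P^n)$, which completes the converse.

For achievability, let $n\ge m+2$ be large enough that
Proposition~\ref{prop:ach} supplies a code for each of $s_0,\ldots,s_{m+1}$. The
$k$th code has distortion at most $\Delta(s_k)+\epsilon$ and output law
$Q_k\le2^{ns_k}P^n$. In particular $Q_0=P^n$. Let $k(s)$ be the largest $k$ with
$s_k\le s$. Given any $\sigma$, note that $\sigma^{(n)}(\{0\})$ is positive and
at least $\sigma(\{0\})$, and put
$\kappa=\sigma(\{0\})/\sigma^{(n)}(\{0\})\le1$.

The new encoder privately draws $s\sim\sigma$. It selects code $0$ with
probability $\kappa2^{-ns}$ and code $k(s)$ otherwise. It then sends the index
of the selected code together with that code's message, which requires at most
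$2^{nR}$ messages in all. The selection differs from $k(s)$ with probability at
most $2^{-ns_1}$, so
\[
 E[D]\le\int\Delta\,d\sigma+2\epsilon+2^{-ns_1}(\bar D+\epsilon).
\]
Since $\sigma(\{0\})+\kappa(1-\sigma^{(n)}(\{0\}))=\kappa$, the output law is
\begin{equation}\label{eq:output}
 P_{Y^n}=\kappa P^n+\int_{(0,\infty]}(1-\kappa2^{-ns})\,Q_{k(s)}\,\sigma(ds).
\end{equation}
Define a kernel from $[0,\infty]$ to $\cX^n$ by $\Lambda(\cdot|s)=Q_{k(s)}$ for
$s>0$ and
\[
 \Lambda(\cdot|0)=\frac1{\sigma^{(n)}(\{0\})}
 \Big[P^n-\int_{(0,\infty]}2^{-ns}Q_{k(s)}\,\sigma(ds)\Big].
\]
This has mass one, and it is nonnegative because $2^{-ns}Q_{k(s)}\le P^n$. By
construction $\sigma^{(n)}\Lambda=P^n$, and $\sigma\Lambda$ equals
(\ref{eq:output}). Therefore $\phi(P_{Y^n}\|P^n)\le\phi(\sigma\|\sigma^{(n)})$
for every divergence. None of the error terms depends on $\sigma$, $\phi$, or
$\Pi$, and the theorem follows.
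\end{IEEEproof}

For the usual divergences, the infimum over $\sigma$ can be evaluated.

\begin{corollary}[Linear Budgets]\label{cor:renyi}
Let $\phi_\alpha$ be the R\'enyi divergence of order $\alpha$, so that
$\phi_1=\KL$, and let $0\le\Pi<\infty$. If $1\le\alpha\le\infty$, then
$\Delta_n(\phi_\alpha,n\Pi)\to\Delta(\Pi)$. For $\Pi>0$, the limit is instead
$\Delta(\infty)$ if $0<\alpha<1$, and also for every $\alpha>0$ if the two
arguments of $\phi_\alpha$ are exchanged.
\end{corollary}

\begin{IEEEproof}
Let $\alpha\ge1$. The point mass at $\Pi$ has
$\phi_\alpha(\sigma\|\sigma^{(n)})=n\Pi$. Conversely, any feasible $\sigma$
satisfies
\[
 n\Pi\ge\KL(\sigma\|\sigma^{(n)})
 \ge n\int s\,\sigma(ds)+\sigma(\{0\})\log\sigma(\{0\})
 \ge n\int s\,\sigma(ds)-1.
\]
Jensen's inequality gives $\int\Delta\,d\sigma\ge\Delta(\Pi+1/n)\to\Delta(\Pi)$.
In the other cases, let $\sigma$ have mass $\theta>0$ at $0$ and the rest at
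$\infty$. Its divergence is finite and does not depend on $n$, so it is
eventually feasible. Let $\theta\to0$.
\end{IEEEproof}

\begin{corollary}[Constant Budgets]\label{cor:f}
Let $\phi$ be the $f$-divergence of a convex $f$ with $f(1)=0$, where
$f(0)=f(0+)$ and $f'(\infty)=\lim_{x\to\infty}f(x)/x$. For $0\le\Pi<\infty$, let
$\lambda$ be the largest number in $[0,1]$ with
$f(1-\lambda)+\lambda f'(\infty)\le\Pi$, where $0\cdot\infty=0$. Then
\[
 \Delta_n(\phi,\Pi)\to(1-\lambda)\Delta(0)+\lambda\Delta(\infty).
\]
\end{corollary}

\begin{IEEEproof}
The law with mass $\lambda$ at $\infty$ and the rest at $0$ has divergence
$f(1-\lambda)+\lambda f'(\infty)$, so it is feasible. Conversely, take a
feasible $\sigma$ for each $n$, fix $s>0$, and let $p_n=\sigma((s,\infty])$. We
have $\sigma^{(n)}((s,\infty])\le2^{-ns}\to0$. By data processing and the lower
semicontinuity of the binary $f$-divergence, every limit point $p$ of $p_n$
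satisfies $f(1-p)+pf'(\infty)\le\Pi$. Thus $p\le\lambda$, and
$\liminf\int\Delta\,d\sigma\ge(1-\lambda)\Delta(s)+\lambda\Delta(\infty)$. Let
$s\to0$.
\end{IEEEproof}

For total variation, $\lambda=\min\{\Pi,1\}$. For relative entropy and
$\chi^2$, $\lambda=0$, so no constant budget improves on perfect realism.

These results contain \cite[Thm.~2]{Wagner}, whose definitions allow
arbitrarily small slack in the rates and the distortion. Let $\Delta^\epsilon$
denote $\Delta(0)$ at the rates $(R+\epsilon,R_c+\epsilon)$, where now $R=0$ is
permitted. A triple $(R,R_c,d)$ is in the closed region of \cite{Wagner} exactly
when $d\ge\Delta^\epsilon$ for all $\epsilon>0$. Proposition~\ref{prop:ach}
achieves such a triple with perfect realism. If a triple is achieved with
arbitrarily small total variation, then Corollary~\ref{cor:f} gives
$d\ge(1-\lambda)\Delta^\epsilon$ for all $\lambda,\epsilon\in(0,1)$, so it is in
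the region.

The hypothesis in \cite{Wagner} is that $E[D(X,Y)1_A]\to0$ as $\Pr(A)\to0$,
uniformly over all couplings of $P$ with itself. This makes $E[D(X,Y)]$ finite
for every coupling, whereas (\ref{eq:hyp}) concerns only the independent one.
To see the difference, take the Itakura--Saito distortion
$D(x,y)=x/y-\ln(x/y)-1$, and let $\ln X$ have density $e^{-2|t|}$. Then
$\bar D=7/9$, but the coupling $Y=1/X$ has infinite distortion.

If (\ref{eq:hyp}) is omitted, the coding theorem fails. For a Cauchy source with
squared error, let $U=\lfloor X\rfloor$ and let $Y$ be a conditionally
independent copy of $X$ given $U$. Then $H(U)<\infty$, and $\Delta(0)\le1$ for
$R\ge H(U)$. Yet every code has infinite distortion. Indeed, $X_1$ has an
infinite second moment given one of the finitely many values of $(I,J)$, and it
is independent of $Y_1$ given that value.

Transport costs do not in general obey the data processing inequality, but the
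same construction handles them. Let $c:\cX\times\cX\to[0,\infty]$ be measurable
with $c(x,x)=0$, and extend it to strings by averaging. Let $\mathcal T_c(Q)$ be
the infimum of $E[c(Y^n,Z^n)]$ over couplings of $Y^n\sim Q$ and $Z^n\sim P^n$.

\begin{theorem}\label{thm:ot}
For $0<\Pi<\infty$, the infimum of $E[D(X^n,Y^n)]$ over codes with
$\mathcal T_c(P_{Y^n})\le\Pi$ converges as $n\to\infty$ to
\begin{equation}\label{eq:ot}
\begin{aligned}
 \inf\ &E[D(X,Y)]\\
 \text{s.t. }&X\sim P,\quad Z\sim P,\quad X\markov U\markov(Y,Z),\\
 &I(X;U)\le R,\quad I(Z;U)\le R+R_c,\quad E[c(Y,Z)]\le\Pi.
\end{aligned}
\end{equation}
\end{theorem}

\begin{IEEEproof}
We dilute quadruples by setting $Z=Y$ in the added component, which then has
zero transport cost.

Given a feasible code and $\theta\in(0,1)$, generate $Z^n\sim P^n$ from $Y^n$
through a coupling of cost at most $(1+\theta)\Pi$. With $W=(I,J)$, we have
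$X^n\markov W\markov(Y^n,Z^n)$, as well as
\[
 I(X^n;W)=I(X^n;I|J)\le nR,\qquad I(Z^n;W)\le H(W)\le n(R+R_c).
\]
Both $X^n$ and $Z^n$ are i.i.d. Hence, for an independent uniform $T\in[n]$, the
quadruple $(X_T,(W,T),Y_T,Z_T)$ satisfies the constraints in (\ref{eq:ot}) with
$(1+\theta)\Pi$ in place of $\Pi$. Dilution by $\theta$ makes it feasible and
adds at most $\theta\bar D$ to the distortion. Letting $\theta\to0$ proves the
converse.

For achievability, dilute a feasible quadruple of finite distortion slightly, so
that the three inequalities become strict. Run the construction (\ref{eq:pi})
for $(X,U,Z)$ with $t=t'=0$. Fix codebooks along which $\delta_n\to0$ and the
codebook averages of $E[D(X,Y)|U]$ and $E[c(Y,Z)|U]$ tend to their means.
Lemma~\ref{lem:complete} gives a code whose output $Z^n$ has law $P^n$. Append
one step to its decoder. On a message $i\le M$, it draws $Y^n$ by passing
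$(U^n(i,J),Z^n)$ through the memoryless channel $P_{Y|UZ}$. On the two extra
messages, it sets $Y^n=Z^n$.

The law of $(X^n,Y^n,Z^n)$ restricted to $\{I\le M\}$ is at most
$\frac1{MN}\sum_{i,j}P^n_{XYZ|U}(\cdot|U^n(i,j))$. The extra messages contribute
no transport cost and at most $\omega(\delta_n)$ distortion. Thus
$E[D(X^n,Y^n)]\le E[D(X,Y)]+o(1)$, and
$\mathcal T_c(P_{Y^n})\le E[c(Y,Z)]+o(1)$, which is eventually below $\Pi$.
\end{IEEEproof}

When $D$ and $c$ are both squared Euclidean distance, this is the problem
solved in \cite[Thm.~1]{Qu}.

\section{The Quadratic Gaussian Case}

By Theorem~\ref{thm:main}, evaluating $\Delta$ settles a given source for all
divergences at once.

\begin{proposition}
Let $P$ be standard Normal, $D(x,y)=(x-y)^2$, and
$\psi(v)=\frac12[(v-1)\log e-\log v]$. For $0\le s<\infty$,
\begin{equation}\label{eq:gauss}
 \Delta(s)=\min_{0<v\le1:\ \psi(v)\le s}\ 1+v-2\sqrt{v\,(1-2^{-2R})
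 \big(1-2^{-2(R+R_c+s-\psi(v))}\big)}.
\end{equation}
\end{proposition}

At $s=0$ this reduces to \cite[Prop.~1]{Wagner}. At the other end we have the
classical value $\Delta(\infty)=2^{-2R}$. With $R_c=0$ and a total variation
budget $\lambda\in[0,1]$, Corollary~\ref{cor:f} therefore gives the distortion
$(2-\lambda)2^{-2R}$, so the factor of two paid for perfect realism falls
linearly to one.

The right side of (\ref{eq:gauss}) appears in \cite[Thm.~3]{Xie1} as a lower
bound for the relative entropy problem with i.i.d.\ reconstructions, and
\cite{Xie2} shows that it is not tight for that problem when the budget is
large. By Corollary~\ref{cor:renyi}, it is the exact answer for every budget
once the i.i.d.\ requirement is lifted. The calculation below follows those in
\cite{Wagner,Xie1}.

\begin{IEEEproof}
Take a triple with $e_s=0$ and finite distortion. Put $v=E[Y^2]$ and
$w=E[E[Y|U]^2]$. The maximum entropy bounds $h(Y)\le\frac12\log(2\pi ev)$ and
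$h(Y|U)\le\frac12\log(2\pi e(v-w))$ give
\[
 s\ge K(Y)\ge\psi(v),\qquad
 R+R_c+s\ge K(Y|U)\ge\psi(v)+\frac12\log\frac{v}{v-w}.
\]
Hence $w\le v\rho_v^2$, where $\rho_v=\sqrt{1-2^{-2(R+R_c+s-\psi(v))}}$. In the
same way, $E[E[X|U]^2]\le\rho^2$, where $\rho=\sqrt{1-2^{-2R}}$. By the Markov
chain and the Cauchy--Schwarz inequality,
\[
 E[(X-Y)^2]=1+v-2E\big[E[X|U]\,E[Y|U]\big]\ge1+v-2\sqrt v\,\rho\rho_v.
\]
For any $v$ with $\psi(v)\le s$, equality and $e_s=0$ hold for
\[
 X=\rho U+\sqrt{1-\rho^2}\,N_1,\qquad
 Y=\sqrt v\,\big(\rho_vU+\sqrt{1-\rho_v^2}\,N_2\big),
\]
with $U,N_1,N_2$ independent and standard Normal. Finally, $\rho_v\le\rho_1$,
and $v-2\sqrt v\,\rho\rho_1$ is increasing for $v\ge1$. Thus no $v>1$ does
better than $v=1$.
\end{IEEEproof}

\end{document}
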